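\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\re{\textnormal{Re}}
\def\im{\textnormal{Im}}
\def\res{\textnormal{Res}}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathcal Z}}
\def\dd{{\textnormal d}}
\def\ii{{\textnormal i}}
\def\ee{{\textnormal e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\textbf{On partial fraction expansions of the Wiener-Hopf factor for L\'evy processes with light-tailed positive jumps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov and Peng wrote the positive Wiener-Hopf factor of a L\'evy process with bounded positive jumps as a product over the solutions to $\psi(z)=q$. They conjectured that it has a partial fraction expansion, and that the density of the supremum is the corresponding sum of exponentials. We prove both expansions, with the terms suitably grouped, whenever the right tail of the L\'evy measure is $O(\exp(-cx^{3/2}))$. No regularity of the L\'evy measure is needed and the negative jumps are arbitrary. The result is sharp in two ways. For every exponent smaller than $3/2$ there is a process for which no grouping or rearrangement gives the partial fraction expansion. Without grouping the conjecture is false, even for a Brownian motion plus bounded jumps with a smooth density, although it is true for the regular processes of Kuznetsov and Peng. We also obtain a series for the scale function.
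\end{abstract}

\section{Introduction}

Suppose that we need the probability that a L\'evy process $X$ rises above a given level before an independent exponential time $\ee(q)$ of rate $q>0$. Ruin probabilities, prices of barrier options and workloads of queues are computed from quantities of this kind. We are asking for the law of the supremum $S_{\ee(q)}$, whose transform is the positive Wiener-Hopf factor. The Wiener-Hopf factorization always determines this law, but it gives a usable formula only when the Laplace exponent $\psi(z)=\ln\e[\exp(zX_1)]$ has some extra structure.

Two families serve as models: processes whose positive jumps have rational transform \cite{LM}, and meromorphic processes \cite{KKP}. For both, the calculation has two steps. First the factor is written as a product involving the solutions to $\psi(z)=q$. Then the product is expanded in partial fractions, which exhibits the law of $S_{\ee(q)}$ as a sum of exponentials. For completely monotone jumps there is a parallel theory with integrals in place of sums \cite{Kw}.

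Kuznetsov and Peng \cite[Theorem 1]{KP} carried out the first step for all processes with bounded positive jumps. They left the second step as a conjecture \cite[Section 2.2]{KP}, and proved an analogous series for the scale function when the L\'evy measure is regular and the solutions are simple. The difficulty is that the solutions are complex and nothing keeps them apart, so that there is no evident contour on which $q-\psi$ is bounded from below. Related results impose conditions which remove this difficulty. Dombry and Rabehasaina \cite{DR} give asymptotic expansions of renewal functions and ruin probabilities with finitely many terms. In the non-lattice case their exact expansion assumes that the roots are real and simple and that the series converges absolutely. Sherstyukov \cite{Sh} settles the partial fraction problem for reciprocals of entire functions whose zeros are simple and lie in a strip. Series of exponentials are also classical for convolution and delay equations with compactly supported kernels \cite{Sch,VL}, and the device of grouping terms is familiar from Schwartz's work \cite{Sch}. We know of no earlier proof or disproof of the conjecture.

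In this paper we carry out both steps for all processes whose positive jumps have tail $O(\exp(-cx^{3/2}))$. This class contains every process considered in \cite{KP}, and also Merton's model with Gaussian jumps. The product formula is a short consequence of Hadamard's theorem. The substance lies in the additive expansions, and in two counterexamples which show that neither the grouping of terms nor the exponent $3/2$ can be dispensed with.

We do not try to locate the solutions. Instead we find contours by following lines of steepest ascent, and we bound their length by the length-area argument used to prove Gross's star theorem \cite{Nev}. Paths to infinity along which negative powers of an entire function are integrable were constructed in \cite{LRW}. Our paths must in addition return to the real line. This is possible because the reciprocal of the factor is large in only one region. We prove that by adapting Carleman's method for the Denjoy-Carleman-Ahlfors theorem \cite{Hay}, in the energy form of \cite{ACF}, and it is here that the exponent $3/2$ appears.

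Section \ref{sec_results} states the results on the Wiener-Hopf factor and the supremum, and Section \ref{sec_scale} treats scale functions. The counterexamples are described in Section \ref{sec_examples}. All proofs are collected in Section \ref{sec_proofs}.

\section{Processes with light-tailed positive jumps}\label{sec_results}

We write $\Pi$ for the L\'evy measure of $X$ and put $\bar\Pi^+(x)=\Pi((x,\infty))$. Our assumption is that $X$ has positive jumps and that, for some $c>0$,
\begin{equation}\label{tail}
\bar\Pi^+(x)=O\big(\exp(-cx^{3/2})\big),\qquad x\to+\infty .
\end{equation}
Then $\psi$ is analytic in $\re(z)>0$. Fix $q>0$, let $S=S_{\ee(q)}$ and $I=I_{\ee(q)}$ be the supremum and infimum of $X$ on $[0,\ee(q)]$, and set
\[
\phi(z)=\e\big[e^{zS}\big],\qquad \Z=\{\zeta\in\C:\ \re(\zeta)>0,\ \psi(\zeta)=q\}.
\]
In the notation of \cite{KP} we have $\phi_q^+(\ii z)=\phi(-z)$. The open first quadrant is denoted by ${\mathcal Q}_1$.

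We will see that $\phi$ is meromorphic with poles at the points of $\Z$. Let $P_\zeta(z)$ be its principal part at $\zeta$, and let
\[
p_\zeta(x)=-\res_{z=\zeta}\big[e^{-xz}\phi(z)\big],\qquad t_\zeta(x)=-\res_{z=\zeta}\big[z^{-1}e^{-xz}\phi(z)\big].
\]
When $\zeta$ is simple there is a number $a_\zeta$ such that
\[
P_\zeta(z)=\frac{a_\zeta}{\zeta-z},\qquad p_\zeta(x)=a_\zeta e^{-\zeta x},\qquad t_\zeta(x)=\frac{a_\zeta}{\zeta}e^{-\zeta x}.
\]

\begin{definition}
An {\it exhaustion} is an increasing sequence of finite sets $Z_j$ whose union is $\Z$. It is {\it symmetric} if every $Z_j$ is closed under complex conjugation.
\end{definition}

Taking the limit of sums over $Z_j$ is the same as summing a series whose terms have been collected in the finite groups $Z_j\setminus Z_{j-1}$.

\subsection{Product and partial fraction expansions of the Wiener-Hopf factor}

\begin{theorem}\label{thm_main}
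Assume \eqref{tail} and let $q>0$.
\begin{itemize}
\item[(i)] The set $\Z$ is infinite, and $\phi$ extends to the meromorphic function
\begin{equation}\label{product}
\phi(z)=e^{Q(z)}\prod_{\zeta\in\Z}\Big(1-\frac z\zeta\Big)^{-1}\exp\Big(-\frac z\zeta-\frac{z^2}{2\zeta^2}-\frac{z^3}{3\zeta^3}\Big),
\end{equation}
where the solutions are repeated according to multiplicity. Here $Q$ is the only real polynomial with $Q(0)=0$ for which the logarithm of the right-hand side is $o(|z|)$ as $z\to-\infty$. Its degree is at most three.
\item[(ii)] There is a symmetric exhaustion such that, locally uniformly in $\C\setminus\Z$,
\begin{equation}\label{pf1}
\phi(z)=1+\lim_{j\to\infty}\sum_{\zeta\in Z_j}\big[P_\zeta(z)-P_\zeta(0)\big].
\end{equation}
If $\p(S=0)=0$, that is, if $0$ is regular for $(0,\infty)$, then in the same sense
\begin{equation}\label{pf2}
\phi(z)=\lim_{j\to\infty}\sum_{\zeta\in Z_j}P_\zeta(z).
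\end{equation}
\item[(iii)] Suppose that the positive jumps are bounded, and let $M>1$. Then all components $U$ of the set $\{z:\ M<|\phi(z)|\le\infty\}$ are bounded, and
\begin{equation}\label{pf3}
\phi(z)=1+\sum_U\Big(\sum_{\zeta\in\Z\cap U}\big[P_\zeta(z)-P_\zeta(0)\big]\Big).
\end{equation}
The series over $U$ converges absolutely and locally uniformly in $\C\setminus\Z$.
\end{itemize}
\end{theorem}

By part (i), the functions $P_\zeta$, $p_\zeta$ and $t_\zeta$ are determined by the solutions to $\psi(z)=q$ alone. Part (iii) says that for the processes of \cite{KP} the groups in \eqref{pf1} can be chosen canonically and summed in any order.

\subsection{The distribution of $S_{\ee(q)}$}

\begin{theorem}\label{thm_law}
Assume \eqref{tail} and let $q>0$. There is a symmetric exhaustion with the following properties.
\begin{itemize}
\item[(i)] For every $x>0$,
\begin{equation}\label{law}
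\p(S>x)+\tfrac12\p(S=x)=\lim_{j\to\infty}\sum_{\zeta\in Z_j}t_\zeta(x).
\end{equation}
\item[(ii)] If $S$ has a density $p$, then
\begin{equation}\label{density}
p(x)=\lim_{j\to\infty}\sum_{\zeta\in Z_j}p_\zeta(x)
\end{equation}
at every $x>0$ near which $p$ is continuous and of bounded variation.
\item[(iii)] If $S$ has a density $p$, then \eqref{density} holds for almost every $x>0$.
\end{itemize}
\end{theorem}

Let us compare these statements with the conjecture. Let $\zeta_0$ be the real point of $\Z$, list the points $\zeta_1,\zeta_2,\dots$ of $\Z\cap{\mathcal Q}_1$ by increasing modulus, and write $a_n=a_{\zeta_n}$. Suppose that the positive jumps are bounded, the solutions are simple and $\p(S=0)=0$. Kuznetsov and Peng conjectured that
\begin{align}
\phi(z)&=\frac{a_0}{\zeta_0-z}+\sum_{n\ge1}\Big[\frac{a_n}{\zeta_n-z}+\frac{\bar a_n}{\bar\zeta_n-z}\Big],\label{conj1}\\
p(x)&=a_0e^{-\zeta_0x}+2\sum_{n\ge1}\re\big[a_ne^{-\zeta_nx}\big].\label{conj2}
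\end{align}
These are \eqref{pf2} and \eqref{density} for the {\it natural exhaustion} $Z_j=\{\zeta_0,\zeta_1,\bar\zeta_1,\dots,\zeta_j,\bar\zeta_j\}$. Theorem \ref{thm_counter} below shows that both are false in general. They do hold under the growth condition of \cite[Theorem 2]{KP}. By \cite[Proposition 1]{KP}, that condition covers the processes with a regular L\'evy measure which are not compound Poisson, and in particular the numerical examples of that paper.

\begin{proposition}\label{prop_regular}
Suppose that the support of $\Pi$ has right endpoint $k\in(0,\infty)$ and that
\begin{equation}\label{regular}
\psi(z)=Ae^{kz}z^{-a}(1+o(1))+Bz^b(1+o(1)),\qquad z\to\infty,\ z\in{\mathcal Q}_1,
\end{equation}
where $AB\ne0$, $a\ge0$ and $b>0$. Then Theorem \ref{thm_main}(ii) and Theorem \ref{thm_law}(i),(ii) hold for the natural exhaustion.
\end{proposition}

\begin{remark}
In general the exhaustions in Theorem \ref{thm_main}(ii) and Theorem \ref{thm_law} come from an existence proof. They may differ from each other, and we do not claim that they respect the order of the moduli.
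\end{remark}

\section{Scale functions for spectrally negative processes with light-tailed jumps}\label{sec_scale}

Let $Y$ be a spectrally negative L\'evy process whose paths are not monotone. Let $\psi_Y$ be its Laplace exponent and $\Phi(q)$ the positive solution to $\psi_Y(z)=q$. The scale function $W^{(q)}$ is the continuous increasing function on $[0,\infty)$ with Laplace transform $1/(\psi_Y(z)-q)$ for $\re(z)>\Phi(q)$, see \cite[Chapter 8]{Kyp}. The series of \cite[Theorem 3]{KP} requires bounded jumps, a regular L\'evy measure and simple solutions. With grouping, \eqref{tail} can replace all three conditions.

\begin{theorem}\label{thm_scale}
Assume that $X=-Y$ has positive jumps and satisfies \eqref{tail}. Let $q>0$ and let $Z_j$ be the exhaustion constructed for $X$ in Theorem \ref{thm_law}. Then for every $x>0$
\[
W^{(q)}(x)=\frac{e^{\Phi(q)x}}{\psi_Y'(\Phi(q))}+\lim_{j\to\infty}\sum_{\zeta\in Z_j}\res_{z=-\zeta}\Big[\frac{e^{zx}}{\psi_Y(z)-q}\Big].
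\]
\end{theorem}

\section{Counterexamples}\label{sec_examples}

\subsection{Example 1: the terms must be grouped}

\begin{theorem}\label{thm_counter}
There is a nonzero function $\nu\ge0$ in $C^\infty(\R)$, supported in $[0,1]$, such that the process with Laplace exponent
\begin{equation}\label{psi_nu}
\psi_\nu(z)=z^2+\int_0^1(e^{zx}-1)\nu(x)\dd x
\end{equation}
has the following properties.
\begin{itemize}
\item[(i)] All solutions to $\psi_\nu(z)=q$ are simple for $q=1$, and for all but countably many $q>0$.
\item[(ii)] For every $q>0$ and every $z\notin\Z$, the terms $P_{\zeta_n}(z)+P_{\bar\zeta_n}(z)$ of \eqref{conj1} are unbounded.
\item[(iii)] For $q=1$ and almost every $x>0$, the terms of \eqref{conj2} are unbounded.
\end{itemize}
\end{theorem}

Because of the Gaussian component, $0$ is regular for $(0,\infty)$. The failure is therefore not caused by an atom at zero, by multiple solutions or by an exceptional value of $q$. The proof shows that a generic $\nu$, in the sense of Baire category, has these properties.

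\subsection{Example 2: the exponent $3/2$ is optimal}

\begin{theorem}\label{thm_sharp}
For every $\kappa<3/2$ there are $q>0$ and a subordinator with positive drift, entire Laplace exponent and $\bar\Pi^+(x)=O(\exp(-x^\kappa))$ with the following property. There is no exhaustion, symmetric or not, for which \eqref{pf1} or \eqref{pf2} holds locally uniformly, and none for which \eqref{law} holds for all $x>0$.
\end{theorem}

\section{Proofs}\label{sec_proofs}

The letters $C$ and $c$ denote positive constants which may change from line to line. We write $x_+=\max(x,0)$ and use $\dd^2z$ for area measure.

We use the Wiener-Hopf factorization in the following form, see \cite[Chapter 6]{Kyp} and \cite[Section 45]{Sato}. The functions
\[
F(z)=1/\e\big[e^{zS}\big],\quad \re(z)\le0,\qquad\qquad \hat F(z)=1/\e\big[e^{zI}\big],\quad\re(z)\ge0,
\]
satisfy $F\hat F=1-\psi/q$ on the imaginary axis. Moreover,
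\begin{equation}\label{bernstein}
F(z)=1-dz+\int_0^\infty(1-e^{zx})\Lambda(\dd x),
\end{equation}
where $d\ge0$ and $\Lambda$ is a positive measure integrating $\min(1,x)$. The function $\hat F(-z)$ has the same form. For a compound Poisson process, \eqref{bernstein} expresses the fact that $S$ is a geometric sum of ladder heights.

Condition \eqref{tail} is assumed until the end of the proof of Theorem \ref{thm_scale}.

\begin{lemma}\label{lem_F}
(i) For $z,w$ in the closed left half-plane we have
\begin{equation}\label{slow}
\re F(z)\ge1,\qquad |F(z)|\le C(1+|z-w|)|F(w)|.
\end{equation}
The same holds for $\hat F$ in the closed right half-plane.

(ii) The function $F$ extends to an entire function which is real on $\R$ and whose zeros, with multiplicity, are the points of $\Z$. It satisfies
\begin{equation}\label{growth}
|F(z)|\le C(1+|z|^2)\exp\big(C(\re z)_+^3\big),
\end{equation}
and $|F(s)|\ge e^{cs}$ for large $s>0$. If the positive jumps are bounded, then $|F(z)|\le Ce^{C|z|}$.
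\end{lemma}

\begin{proof}
The first inequality in \eqref{slow} is clear from \eqref{bernstein}. Since $|e^{zx}-e^{wx}|\le\min(2,|z-w|x)$, we have $|F(z)-F(w)|\le C(1+|z-w|)$. Together with $|F(w)|\ge1$ this gives the second.

Define $F=(1-\psi/q)/\hat F$ in the right half-plane. By Morera's theorem $F$ is entire. There we have $1\le|\hat F(z)|\le C(1+|z|)$, so the zeros are as stated, and it is enough to prove the bounds for $\psi$. They follow from the L\'evy-Khintchine formula. For \eqref{growth} we use that $sx-\frac c2x^{3/2}\le Cs^3$ for $s,x\ge0$, whence $\int_1^\infty e^{sx}\Pi(\dd x)\le C\exp(Cs^3)$. For the lower bound, the presence of positive jumps gives $\psi(s)\ge ce^{cs}-C(1+s)$.
\end{proof}

In the next two lemmas we fix $\epsilon\ge0$ and put
\[
g(z)=e^{\epsilon z}F(z),\qquad h(z)=z^{-3}g(z),\qquad T_K=\{z:\ |z|>1,\ |h(z)|>K\}.
\]

\begin{lemma}\label{lem_tract}
For all large $K$ the set $T_K$ is connected, contains a real half-line $[s_0,\infty)$, and has its closure in $\re(z)>1$.
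\end{lemma}

\begin{proof}
By \eqref{growth} we have $|h(z)|\le C_0\exp(C_0(\re z)_+^3)$ for $|z|\ge1$. Take $K>C_0e^{C_0}$. This gives the last claim, and Lemma \ref{lem_F} gives the half-line. To each component $T$ of $T_K$ attach the function equal to $\ln(|h|/K)$ on $T$ and to zero elsewhere. It is subharmonic and locally Lipschitz in $\C$. It is not constant, so it is unbounded.

The component $T^0$ containing $[s_0,\infty)$ is symmetric about $\R$. Suppose that there is another component. It contains a component $T'$ of $T_{K'}$, where we take $K'>K$ larger than the maximum of $|h|$ on $[1,s_0]$. Then $T'$ does not meet $\R$, so $T^0$, $T'$ and the mirror image of $T'$ are disjoint. We obtain three nonzero subharmonic functions $v_1,v_2,v_3$. They are positive on disjoint sets, are harmonic where positive, and satisfy
\begin{equation}\label{ridge}
0\le v_j(z)\le C_0(\re z)_+^3 .
\end{equation}
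Let us show that this is impossible.

Let $\|\cdot\|$ be the norm in $L^2(\dd\theta)$ on the circle $z=re^{\ii\theta}$, and define
\[
H_j(r)=\|v_j\|^2,\qquad D_j(r)=\int_{|z|<r}|\nabla v_j|^2\dd^2z,\qquad \lambda_j(r)=\|\partial_\theta v_j\|/\|v_j\|.
\]
All three are positive for large $r$. The measure $\Delta v_j$ is carried by $\{v_j=0\}$, so $\Delta(v_j^2)=2|\nabla v_j|^2$, and hence $rH_j'=2D_j$. This implies
\begin{equation}\label{DH}
D_j(r)\le H_j(2r)\le Cr^6 .
\end{equation}
It also implies that for almost every large $r$
\[
D_j\le\|v_j\|\,\|r\partial_rv_j\|\le\frac{\|\partial_\theta v_j\|^2+\|r\partial_rv_j\|^2}{2\lambda_j}=\frac{rD_j'}{2\lambda_j},
\]
and therefore
\begin{equation}\label{carleman}
r\frac{\dd}{\dd r}\ln(D_1D_2D_3)\ge2(\lambda_1+\lambda_2+\lambda_3).
\end{equation}
Let $\ell_j$ be the angular measure of $\{v_j>0\}$ on the circle. Wirtinger's inequality gives $\lambda_j\ge\pi/\ell_j$. Since $\sum\ell_j\le\pi$, we get $\sum\lambda_j\ge9$, so $D_1D_2D_3\ge cr^{18}$. By \eqref{DH}, each $D_j(r)$, and then each $H_j(r)$, is at least $cr^6$ for large $r$.

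We now repeat the estimate of $\lambda_j$ with $u_j=(v_j-C_0\delta^3r^3)_+$, where $\delta>0$ is small. By \eqref{ridge}, $u_j$ vanishes where $\cos\theta\le\delta$. Thus the three sets $\{u_j>0\}$ have total measure at most $\pi-2\delta$. We have $\|\partial_\theta u_j\|\le\|\partial_\theta v_j\|$, and the lower bound on $H_j$ gives $\|u_j\|\ge(1-C\delta^3)\|v_j\|$. Consequently
\[
\lambda_1+\lambda_2+\lambda_3\ge(1-C\delta^3)\frac{9\pi}{\pi-2\delta}.
\]
For a small fixed $\delta$ the right-hand side exceeds $9$. Then \eqref{carleman} makes $D_1D_2D_3$ grow faster than $r^{18}$, contradicting \eqref{DH}.
\end{proof}

\begin{lemma}\label{lem_join}
Let $R\ge1$ and $\eta>0$. For all large $K$ the set $T_K$ lies in $|z|>R$, and every point of $T_{2K}$ can be joined to $(0,\infty)$ by a rectifiable curve in $T_K$ along which $\int|g(z)|^{-1}|\dd z|\le\eta$.
\end{lemma}

\begin{proof}
The first claim is clear. Since $g(0)=1$, Jensen's formula shows that for $r\ge1$ and $|w|\le2K$ the function $g(z)-wz^3$ has at most $Cr^3\ln K$ zeros in $|z|\le r$. Hence the integral of $|h'|^2$ over $\{1<|z|<r,\ K<|h|<2K\}$ is at most $CK^2r^3\ln K$. By the Cauchy-Schwarz inequality, the integral of $|h'|$ over this set is at most $CKr^{5/2}\sqrt{\ln K}$. Summing over dyadic annuli and using the coarea formula, we find
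\[
\int_K^{2K}\Big(\int_{|h|=t,\ |z|>1}|z|^{-3}|\dd z|\Big)\dd t\le CK\sqrt{\ln K}.
\]
So there is $t\in(K,2K)$, which is not the modulus of a critical value of $h$, such that
\[
\int_{\partial T_t}|g|^{-1}|\dd z|\le CK^{-1}\sqrt{\ln K}.
\]
The boundary $\partial T_t$ is a locally finite union of disjoint smooth curves. Each of them is closed or tends to infinity at both ends, and so separates the plane. By Lemma \ref{lem_tract}, all of $T_t$ lies on one side of it.

Given $z_1\in T_{2K}$, let $\beta$ run along a circular arc from $z_1$ to $|z_1|$, and then to the right along $\R$ to a point of $T_t$. Follow $\beta$. Whenever it meets a boundary curve, move along that curve to the last point at which $\beta$ meets it. After that point $\beta$ stays on the same side of the curve as its endpoint, so it re-enters $T_t$. Finitely many boundary curves are used, each at most once. The resulting curve lies in $\overline{T_t}\subset T_K$. The retained parts of $\beta$ contribute at most $t^{-1}\int_\beta|z|^{-3}|\dd z|\le C/K$ to the integral. Both contributions tend to zero as $K\to\infty$.
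\end{proof}

The following lemma is the length-area argument mentioned in the introduction.

\begin{lemma}\label{lem_area}
Let $G$ be a bounded domain, let $f$ be analytic near $\overline G$, and let $\omega>0$ be continuous on $\overline G$. Let $\sigma\subset G$ be a closed line segment on which $|f|\ge m>0$ and along which $\arg f$ changes by at least $2\pi$. Then there is a rectifiable curve $\gamma\subset\overline G$ from $\sigma$ to $\partial G$ on which $|f|\ge m$ and
\[
\int_\gamma\frac{\omega}{|f|}|\dd z|\le\frac1m\Big(\int_G\omega^2\dd^2z\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Discard the finitely many $\theta\in[0,2\pi)$ which are arguments of nonzero critical values of $f$ on $\overline G$. For each remaining $\theta$, let $z_\theta$ be the first point of $\sigma$ at which $\arg f=\theta$ modulo $2\pi$. It depends piecewise continuously on $\theta$. Lift the ray $\{tf(z_\theta):t\ge1\}$ by $f$, starting from $z_\theta$. Since $f$ is bounded on $G$, the lift reaches $\partial G$. Let $\gamma_\theta$ be the lift up to that moment.

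The function $1/f$ is injective on the union $V$ of these curves, and maps $V$ into the disc of radius $1/m$. Using polar coordinates in the $f$-plane and then the Cauchy-Schwarz inequality, we obtain
\[
\int_0^{2\pi}\int_{\gamma_\theta}\frac\omega{|f|}|\dd z|\,\dd\theta=\int_V\omega\,\big|(1/f)'\big|\,\dd^2z\le\frac{\sqrt\pi}m\Big(\int_G\omega^2\dd^2z\Big)^{1/2}.
\]
Hence one of the curves $\gamma_\theta$ has the required property.
\end{proof}

By a {\it cut} we mean a simple rectifiable arc $\Gamma$ which joins a point $\ii y$, $y>0$, to a point of $(0,\infty)$, lies in ${\mathcal Q}_1$ apart from its endpoints, and avoids $\Z$. Together with its mirror image $\bar\Gamma$ and the segment $[-\ii y,\ii y]$, it encloses a finite symmetric set $Z(\Gamma)\subset\Z$. If $\Gamma$ lies in $|z|>R$, then $Z(\Gamma)$ contains every solution with $|\zeta|\le R$.

\begin{lemma}\label{lem_cuts}
Let $R\ge1$. The constants $C$ and $C_\epsilon$ below do not depend on $R$ or $y$.
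\begin{itemize}
\item[(i)] There is a cut in $|z|>R$ with $\int_\Gamma|\phi(z)/z|\,|\dd z|\le C\,\p(S=0)+1/R$.
\item[(ii)] For every $M>1$ there is a cut in $|z|>R$ on which $|\phi|\le M$.
\item[(iii)] Let $\epsilon>0$. For every sufficiently large $y$ there is a cut in $|z|>R$, starting at a point $\ii y'$ with $|y'-y|\le C_\epsilon$, such that
\[
\int_\Gamma e^{-\epsilon\re(z)}|\phi(z)|\,|\dd z|\le C_\epsilon|\phi(\ii y)|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Any rectifiable curve which starts in $\re(z)\le0$, ends on $(0,\infty)$ and avoids $\Z\cup\{0\}$ yields a cut. Indeed, we keep the piece between its last visit to $\re(z)\le0$ and its next visit to $\R$, reflect it if necessary, and erase its loops. This does not increase the integrals in (i) and (iii), and it preserves the bound in (ii). So it suffices to construct such curves.

We begin with (i) and (ii). Take $K>1$ from Lemma \ref{lem_join}, with $\epsilon=0$ and $\eta=1/(2R)$. Substitute $z=-re^\xi$, and for $\delta>0$ put
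\[
f(\xi)=F(-re^\xi)\exp\big(-2\delta\cosh(\xi/3)\big),\qquad G=\{|\re(\xi)|<L,\ |\im(\xi)|<\pi\}.
\]
On $\overline G$ we have $\re[2\cosh(\xi/3)]\ge\cosh(\re(\xi)/3)$. Consider a curve in $\overline G$ which ends on $\partial G$ and on which $|f|\ge m_0$, where $m_0>0$ does not depend on $r$ or $L$. On its image in the $z$-plane,
\begin{equation}\label{escape}
|F(z)|\ge m_0\exp\Big(\frac\delta2\max\Big(\frac{|z|}r,\frac r{|z|}\Big)^{1/3}\Big).
\end{equation}
If $r$ is large, the image therefore avoids $|z|\le R$. Given $r$, take $L$ so large that $re^{-L}<R$ and that \eqref{escape} with $|z|=re^L$ forces $z\in T_{2K}$. The image then ends on $(0,\infty)$ or in $T_{2K}$. In the second case we continue it to $(0,\infty)$ by Lemma \ref{lem_join}.

For (ii), choose $\delta$ with $e^{-2\delta}>1/M$, so that $|f(0)|>1/M$. By the maximum principle, the component of $\{|f|>1/M\}$ containing $0$ is unbounded. It thus contains a curve from $0$ to $\partial G$. On this curve $|F|\ge|f|>1/M$, and in $T_K$ we have $|F|>1$. This proves (ii).

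For (i), take $\delta=1$ and $\sigma=\{t+\ii\pi/4:\ 0\le t\le t_0\}$, where $2\sinh(t_0/3)\sin(\pi/12)=3\pi$. On $\sigma$ we have $\re(z)\le-r/2$. Hence $|\arg F|<\pi/2$ there, and $\arg f$ changes by at least $2\pi$. Also $|\phi(z)|\le\phi(-r/2)$, so that $|f|\ge c/\phi(-r/2)\ge c$ on $\sigma$. Apply Lemma \ref{lem_area} with $\omega=|\exp(-2\cosh(\xi/3))|$, which is square integrable over the strip $|\im(\xi)|<\pi$. Since $|\dd\xi|=|\dd z/z|$, the whole curve satisfies
\[
\int|\phi(z)/z|\,|\dd z|\le C\phi(-r/2)+1/(2R).
\]
As $\phi(-r/2)\to\p(S=0)$ when $r\to\infty$, part (i) follows.

For (iii), let $g=e^{\epsilon z}F$. Choose $\ell$ with $\epsilon\ell-\sqrt\ell\ge3\pi$, and for $A>0$ and $L>\ell$ put
\[
u(z)=(z-\ii y+A+1)^{1/2},\qquad f=ge^{-u},\qquad G=\{\re(z)>-A,\ |z-\ii y|<L\}.
\]
On $\overline G$ we have $\re(u)\ge\frac12|z-\ii y|^{1/2}-\sqrt{A+1}$. Along $\sigma=[\ii y,\ii(y+\ell)]$ the function $u$ changes by at most $\sqrt\ell$, so $\arg f$ changes by at least $2\pi$. By \eqref{slow},
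\begin{align*}
|f|&\ge m:=c_\epsilon|F(\ii y)|e^{-\sqrt{A+1}}&&\text{on }\sigma,\\
|f|&\le C|F(\ii y)|e^{-\epsilon A+\sqrt{A+1}}&&\text{on the line }\re(z)=-A,
\end{align*}
with constants independent of $A$ and $y$. Fix $A=A(\epsilon)$ so that the second bound is less than $m$. Lemma \ref{lem_area}, with $\omega=|e^{-u}|$, gives a curve $\gamma$ which must end on $|z-\ii y|=L$ and which satisfies
\begin{equation}\label{escape2}
\int_\gamma|g|^{-1}|\dd z|\le C_\epsilon|\phi(\ii y)|,\qquad |g(z)|\ge c_\epsilon|F(\ii y)|\exp\big(\tfrac12|z-\ii y|^{1/2}\big)\quad(z\in\gamma).
\end{equation}
The second inequality shows that $\gamma$ avoids $|z|\le R$ when $y$ is large. Comparing it with \eqref{slow}, we see that every point of $\gamma$ with $\re(z)\le0$ is within distance $C_\epsilon$ of $\ii y$. Finally, take $K$ from Lemma \ref{lem_join} with $\eta=|\phi(\ii y)|$. For large $L$, \eqref{escape2} puts the endpoint of $\gamma$ in $T_{2K}$. We continue $\gamma$ to $(0,\infty)$ inside $T_K$, which lies in the right half-plane.
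\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(i) By \eqref{growth}, $F=1/\phi$ has order at most three. Hadamard's theorem gives \eqref{product} with a real polynomial $Q$ of degree at most three and $Q(0)=0$. We have $1\le F(-t)\le C(1+t)$ for $t>0$, so $Q$ has the stated property. Two such polynomials differ by $o(|z|)$ and agree at zero, so they are equal. If $\Z$ were finite, $F$ would be a polynomial times the exponential of a real polynomial. The bounds on $F(-t)$ would make the latter polynomial constant, contradicting $|F(s)|\ge e^{cs}$.

(ii) Choose cuts $\Gamma_j$ from Lemma \ref{lem_cuts}(i), with $R_j\to\infty$ and $R_j>\max_{\Gamma_{j-1}}|z|$. Then $Z_j=Z(\Gamma_j)$ is a symmetric exhaustion. Close $\Gamma_j\cup\bar\Gamma_j$ by a semicircle in the left half-plane, and call the resulting positively oriented contour $L_j$. We have $|\phi(w)|\le\e[e^{\re(w)S}]$ on the semicircle, so dominated convergence gives
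\begin{equation}\label{contour}
\oint_{L_j}|\phi(w)/w|\,|\dd w|\le C\,\p(S=0)+o(1).
\end{equation}
For $|z|\le R_j/2$, $z\notin\Z$, the residue theorem gives
\[
\phi(z)-\sum_{\zeta\in Z_j}P_\zeta(z)=\frac1{2\pi\ii}\oint_{L_j}\frac{\phi(w)}{w-z}\dd w .
\]
If $\p(S=0)=0$, then \eqref{pf2} follows from \eqref{contour}. In general, subtract the same identity at $z=0$. The kernel becomes $z/(w(w-z))$, so the integral is $O(|z|/R_j)$. This proves \eqref{pf1}.

(iii) The sets $U$ are the components of $\{|F|<1/M\}$. They do not meet the contours formed as above from the cuts of Lemma \ref{lem_cuts}(ii). Hence those which meet a given compact set all lie inside one contour. Each contains a zero of $F$, by the minimum principle, so only finitely many meet the compact set.

Put $H=\phi$ outside these components and $H=M^2\bar F$ inside them. The two definitions agree where $|F|=1/M$. Thus $H$ is bounded and locally Lipschitz, and $\bar\partial H$ equals $M^2\overline{F'}$ on the components and zero elsewhere. For $z\notin\overline U$, the residue theorem and Green's formula give
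\begin{equation}\label{cluster}
\sum_{\zeta\in\Z\cap U}\big[P_\zeta(z)-P_\zeta(0)\big]=-\frac1{2\pi\ii}\oint_{\partial U}\frac{zH(w)\,\dd w}{w(w-z)}=-\frac1\pi\int_U\frac{z\,\bar\partial H(w)}{w(w-z)}\dd^2w .
\end{equation}
Since $F(0)=1$ and $|F(w)|\le Ce^{C|w|}$, Jensen's formula shows that $F$ takes each value of modulus less than $1/M$ at most $Cr$ times in $|w|<r$, for $r\ge1$. Hence $\int_{|w|<r}|\bar\partial H|^2\dd^2w\le Cr$, and so $\int_{|w|<r}|\bar\partial H|\dd^2w\le Cr^{3/2}$. It follows that $|w|^{-2}|\bar\partial H|$ is integrable over $\C$. By \eqref{cluster}, the series in \eqref{pf3} converges absolutely and locally uniformly. For $\re(z)<0$, the Cauchy-Pompeiu formula on large discs identifies its sum with $H(z)-H(0)=\phi(z)-1$. Analytic continuation completes the proof.
\end{proof}

We will need two classical facts of Fourier analysis, see \cite[Chapters II, VII and XVI]{Zyg}. For $f\in L^1(\R)$ put
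\[
{\mathcal D}_yf(x)=\frac1{2\pi}\int_{-y}^ye^{-\ii tx}\Big(\int_\R e^{\ii tu}f(u)\dd u\Big)\dd t .
\]
By the Dirichlet-Jordan theorem, ${\mathcal D}_yf(x)\to\frac12(f(x+)+f(x-))$ as $y\to\infty$ if $f$ has bounded variation near $x$. By Kolmogorov's weak type inequality, ${\mathcal D}_yf\to f$ in measure on bounded sets.

\begin{proof}[Proof of Theorem \ref{thm_law}]
Let $C_j\ge1$ be the constant of Lemma \ref{lem_cuts}(iii) for $\epsilon=1/j$. Successively choose $R_j\ge jC_j$ with $R_j>\max_{\Gamma_{j-1}}|z|$, a large number $y_j$, and the corresponding cut $\Gamma_j$, which starts at $\ii y_j'$. Then $Z_j=Z(\Gamma_j)$ is a symmetric exhaustion.

Since $\phi$ is analytic at zero, the function $f(x)=\p(S>x){\mathbf 1}_{\{x>0\}}$ is integrable. For imaginary $z$ we have $\int e^{zx}f(x)\dd x=(\phi(z)-1)/z$. Integrate $e^{-xz}(\phi(z)-1)/z$ upwards along $[-\ii y_j',\ii y_j']$ and back along $\Gamma_j\cup\bar\Gamma_j$. This contour is oriented clockwise, so
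\[
\sum_{\zeta\in Z_j}t_\zeta(x)-{\mathcal D}_{y_j'}f(x)=\frac1{2\pi\ii}\int_{\Gamma_j\cup\bar\Gamma_j}e^{-xz}\frac{\phi(z)-1}z\dd z .
\]
For $x\ge1/j$, the part of the integral containing $\phi$ is at most $C_j/R_j\le1/j$ in modulus. In the other part we may replace the path by a right semicircle, and it is $O(1/(xR_j))$ by Jordan's lemma. The Dirichlet-Jordan theorem now gives (i).

Suppose that $S$ has a density $p$. The same computation with $e^{-xz}\phi(z)$ compares $\sum_{Z_j} p_\zeta$ with ${\mathcal D}_{y_j'}p$. By \eqref{slow} we can pass from $y_j'$ to $y_j$, and we get
\[
\Big|\sum_{\zeta\in Z_j}p_\zeta(x)-{\mathcal D}_{y_j}p(x)\Big|\le C_j'|\phi(\ii y_j)|,\qquad x\ge1/j,
\]
where $C_j'$ does not depend on $y_j$. By the Riemann-Lebesgue lemma, we can take $y_j$ so large that the right-hand side is at most $1/j$. This gives (ii). We can also require that $|{\mathcal D}_{y_j}p-p|\le1/j$ on $[0,j]$ outside a set of measure $2^{-j}$. The Borel-Cantelli lemma then gives (iii).
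\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_regular}]
Define $y_n$ by $ky_n=\arg(B/A)+\frac12(a+b)\pi+2n\pi$. According to \cite[Theorem 2]{KP}, the large solutions are simple and $\im(\zeta_{n+m})=y_n+\pi/k+o(1)$ for some integer $m$. So the sets $\{\zeta\in\Z:|\im(\zeta)|<y_n\}$ eventually run through the natural exhaustion.

As in the proof of that theorem, consider $z=s+\ii y_n$ with $n$ large. For $0\le s\le\sqrt{y_n}$ the two terms in \eqref{regular} have the same argument up to $o(1)$. For larger $s$ the first term dominates. Hence
\[
|q-\psi(z)|\ge c\big(|z|^b+e^{ks}|z|^{-a}\big),\qquad s\ge0 .
\]
By Lemma \ref{lem_F}, $|\hat F(z)|\le C(1+s)|\hat F(\ii y_n)|\le C(1+s)y_n^b|\phi(\ii y_n)|$. Since $\phi=q\hat F/(q-\psi)$, we find
\[
|\phi(z)|\le C|\phi(\ii y_n)|(1+s)\min\big(1,|z|^{a+b}e^{-ks}\big).
\]
Thus $\int_0^\infty|\phi(z)/z|\dd s=O(y_n^{-1}\ln^2y_n)$ and $\int_0^\infty e^{-xs}|\phi(z)|\dd s\le C_x|\phi(\ii y_n)|$ for each $x>0$. Form a cut by following this half-line and then descending vertically to $\R$. By \eqref{regular}, the vertical part contributes arbitrarily little if it is far enough to the right. The proofs of Theorem \ref{thm_main}(ii) and Theorem \ref{thm_law}(i),(ii) apply to these cuts.
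\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_scale}]
Write $\Phi=\Phi(q)$. The variable $-I$ is exponential with rate $\Phi$, see \cite[Chapter 8]{Kyp}. Hence $\hat F(z)=1+z/\Phi$ and
\begin{equation}\label{onesided}
\frac1{q-\psi(z)}=\frac{\Phi\,\phi(z)}{q(\Phi+z)},\qquad\text{where }\psi(z)=\psi_Y(-z).
\end{equation}
Fix $s>\Phi$. The Dirichlet-Jordan theorem gives
\[
W^{(q)}(x)=-\lim_{j\to\infty}\frac1{2\pi\ii}\int_{-s-\ii y_j'}^{-s+\ii y_j'}\frac{e^{-xz}}{q-\psi(z)}\dd z .
\]
Close the contour by horizontal segments to $\pm\ii y_j'$ and by $\Gamma_j\cup\bar\Gamma_j$. By \eqref{onesided}, the segments contribute $O(1/y_j')$ and the cuts contribute $O(1/j)$. Therefore $W^{(q)}(x)$ is the limit of the sums of the residues of $e^{-xz}/(q-\psi(z))$ over $\{-\Phi\}\cup Z_j$. Replacing $z$ by $-z$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
Let ${\mathcal P}$ be the set of nonzero, nonnegative $C^\infty$ functions on $\R$ supported in $[0,1]$, with the $C^\infty$ topology. It is an open subset of a complete metric space, so Baire's theorem applies. In this proof we write $\tilde b(z)=\int e^{zx}b(x)\dd x$.

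Call $b$ a Gevrey function if it is supported in $[0,1]$ and $\sup|b^{(j)}|\le C^{j+1}j^{2j}$ for all $j\ge 1$. Integration by parts then gives
\begin{equation}\label{gevrey}
|\tilde b(z)|\le C\exp\big(|\re(z)|-c|z|^{1/2}\big).
\end{equation}
There are nonnegative Gevrey bump functions with arbitrarily small support. By contracting the support, mollifying and adding a small bump, we see that the Gevrey functions in ${\mathcal P}$ which are positive on $[1/4,3/4]$ are dense in ${\mathcal P}$.

\medskip
{\it Step 1: prescribing $\psi_\nu$ on a distant disc.}
Let $\nu$ belong to this dense set, let $\tau$ be a complex polynomial and let $M\ge1$. Put $z_y=\ln^2y+\ii y$. We claim that there are $\nu_y\in{\mathcal P}$ such that, as $y\to\infty$,
\begin{equation}\label{claim}
\nu_y\to\nu,\qquad\psi_{\nu_y}(z_y+w)\to\tau(w)\quad\text{uniformly for }|w|\le M .
\end{equation}
Take a nonzero Gevrey function $b\ge0$ supported in $[\frac12,\frac12+\frac1{4M}]$. For $|w|\le4M$ the number $e^{-w/2}\tilde b(w)$ has positive real part, so $\tilde b(w)\ne0$. Let $T$ be the Taylor polynomial at zero, of degree $n=\lceil2\ln y\rceil$, of
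\[
\big[\tau(w)+\tilde\nu(0)-(z_y+w)^2\big]/\tilde b(w).
\]
Its coefficients are $O(y^2)$, and its error on $|w|\le M$ is $O(y^24^{-n})=o(1)$. Set
\[
\nu_y=\nu+g,\qquad g(x)=2\re\big[e^{-z_yx}\,T(-\partial_x)b(x)\big].
\]
The function $g$ is supported in $[1/2,3/4]$. It and each fixed derivative are bounded by $\exp(-\frac12\ln^2y+O(\ln y\ln\ln y))$. So $\nu_y\to\nu$, and $\nu_y\in{\mathcal P}$ for large $y$. Moreover,
\[
\tilde g(z_y+w)=(T\tilde b)(w)+\overline{(T\tilde b)(\bar w-2\ii y)} .
\]
By \eqref{gevrey}, the last term and $\tilde\nu(z_y+w)$ are both bounded by $\exp(O(\ln^2y)-c\sqrt y)$. Also $\tilde g(0)\to0$. This proves \eqref{claim}. Note that $\nu_y$ depends continuously on the constant term of $\tau$, and that the convergence is uniform while this term stays bounded.

\medskip
{\it Step 2: simple solutions.}
The function $\psi_\nu$ has countably many critical values, which gives the second statement in (i). For the first, let $\nu\in{\mathcal P}$ and $J(z)=\psi_\nu(z)-z^2$. Since $J(\pm1)\ne0$, the equation $\psi_{t\nu}(z)=1$ is equivalent to $(1-z^2)/J(z)=t$. Its solutions are therefore simple for all $t>0$ outside a countable set. Hence the open set ${\mathcal W}_m$ of those $\nu$ for which $\psi_\nu(z)=1$ has no multiple solution in $|z|\le m$ is dense.

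\medskip
{\it Step 3: the series \eqref{conj1}.}
Let ${\mathcal U}_m$ be the set of $\nu$ for which there is $z_0$ with $\re(z_0),\im(z_0)>m^3$ and
\[
|\psi_\nu(z_0+w)-w/m|<1\qquad\text{for }|w|\le3m^2 .
\]
It is open, and it is dense by \eqref{claim}. Let $\nu\in\bigcap_m{\mathcal U}_m$ and $q>0$. For large $m$, Rouch\'e's theorem on the circle $|w-mq|=m$ gives a solution $\zeta=z_0+w\in{\mathcal Q}_1$. Cauchy's estimate gives $|\psi_\nu'(\zeta)-1/m|\le1/m^2$. The process has no negative jumps, so \eqref{onesided} applies, and
\begin{equation}\label{azeta}
a_\zeta=\frac{q(1+\zeta/\Phi)}{\psi_\nu'(\zeta)} .
\end{equation}
For fixed $z$, both $P_\zeta(z)$ and $P_{\bar\zeta}(z)$ are thus asymptotic to $qm/\Phi$ as $m\to\infty$. This gives (ii).

\medskip
{\it Step 4: the series \eqref{conj2}.}
Let ${\mathcal V}_m$ be the open set of $\nu$ for which $\psi_\nu(z)=1$ has a solution $\zeta\in{\mathcal Q}_1$ with $\im(\zeta)>m$ and $0<|\psi_\nu'(\zeta)|<\exp(-|\zeta|^2)$. To see that it is dense, apply \eqref{claim} with $M=2$ and $\tau(w)=1+\beta+w^2$, $|\beta|\le1$. For large $y$ the function $\psi_{\nu_y}(z_y+w)$ has exactly one critical point in $|w|<1$. The critical value is $1+\beta+e(\beta)$, where $e$ is continuous and $|e|\le1$. By Brouwer's theorem, $\beta=-e(\beta)$ for some $\beta$. For this $\beta$ the equation $\psi_{\nu_y}(z)=1$ has a double solution. Replace $\nu_y$ by $t\nu_y$, where $t\to1$ outside the countable set of Step 2. The double solution splits into simple ones, at which the derivative tends to zero. So ${\mathcal V}_m$ is dense.

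If $\nu\in\bigcap_m{\mathcal V}_m$ and $q=1$, then \eqref{azeta} gives a sequence of solutions with $\im(\zeta)\to\infty$ and $|a_\zeta|>\exp(|\zeta|^2)$. If $\re[a_\zeta e^{-\zeta x}]$ is bounded along this sequence, then $\cos(x\im(\zeta)-\arg a_\zeta)\to0$. This can happen only on a null set of $x$. Indeed, by the Riemann-Lebesgue lemma, the mean of the squared cosine over any set of finite positive measure tends to $1/2$. This gives (iii).

Any $\nu$ in the dense set $\bigcap_m({\mathcal U}_m\cap{\mathcal V}_m\cap{\mathcal W}_m)$ has all the stated properties.
\end{proof}

For the last proof we recall some properties of the Mittag-Leffler function $E=E_{1/\rho_1}$, where $\rho_1>1$, see \cite{GKMR,MMP}. Put $\kappa_1=\rho_1/(\rho_1-1)$. Then $E(z)=\int_0^\infty e^{zx}m(x)\dd x$, where $m$ is a probability density (the $M$-Wright function) satisfying
\begin{equation}\label{wright}
c\exp(-Cx^{\kappa_1})\le m(x)\le C\exp(-cx^{\kappa_1}),\qquad x\ge0 .
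\end{equation}
For each fixed $\mu\in(\pi/(2\rho_1),\pi/\rho_1)$ we have
\begin{equation}\label{ML}
E(z)=\rho_1\exp(z^{\rho_1}){\mathbf 1}_{\{|\arg z|\le\mu\}}+O(1/z),\qquad z\to\infty .
\end{equation}
By Cauchy's estimates this formula can be differentiated.

\begin{proof}[Proof of Theorem \ref{thm_sharp}]
Choose $3<\rho<\rho_1<4$ with $\kappa_1>\kappa$, and put $F_0(z)=2-z-E(z)$. We will perturb $F_0$ so that it becomes exponentially small along a ray which carries a sequence of its zeros. We then show that the large residues at these zeros cannot cancel.

\medskip
{\it Step 1: an auxiliary entire function.}
Fix $\eta>0$ so small that $\theta_2<\pi/2$, where
\[
\rho\theta_0=\tfrac\pi2+\eta,\qquad\rho\theta_1=\pi+2\eta,\qquad\rho\theta_2=\tfrac{3\pi}2+2\eta,\qquad\rho\theta_3=2\pi+2\eta .
\]
This is possible because $\rho>3$. In the upper half-plane put $\alpha(z)=z^\rho$, $\beta(z)=-e^{-2\ii\eta}z^\rho$ and
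\[
M(z)=\begin{cases}e^{\alpha(z)}+e^{\beta(z)},&0<\arg z<\theta_1,\\ 1+e^{\beta(z)},&\theta_1<\arg z<\theta_3,\\ 1,&\theta_3<\arg z\le\pi .\end{cases}
\]
Extend $M$ by $M(\bar z)=\overline{M(z)}$. Since $\alpha-\beta=2\cos(\eta)e^{-\ii\eta}z^\rho$, the zeros of $M$ in the first sector are
\begin{equation}\label{wn}
w_n=\Big(\frac{\pi(n+\frac12)}{\cos\eta}\Big)^{1/\rho}e^{\ii\theta_0},\quad n\ge0,\qquad\text{and}\qquad\alpha(w_n)=\pi\big(n+\tfrac12\big)(\ii-\tan\eta).
\end{equation}

Orient the five rays $\arg z=0,\pm\theta_1,\pm\theta_3$ outwards, and let $M_+$ and $M_-$ be the limits of $M$ from the left and from the right. On each ray, $M_-/M_+$ is a product of factors $(1+e^{\lambda z^\rho})^{\pm1}$ with $\re(\lambda z^\rho)<0$. Define $\ln(M_-/M_+)$ through the principal logarithms of these factors. It is analytic and decreases like $\exp(-c|z|^\rho)$ in a small sector around the ray. The five logarithms are Lipschitz at the origin, and their values there add up to zero. Let
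\[
J_1(z)=\frac1{2\pi\ii}\sum_{\text{rays}}\int\frac{\ln(M_-/M_+)(w)}{w-z}\dd w .
\]
By the standard properties of Cauchy integrals \cite{Mus}, $J_1$ is bounded and jumps by $\ln(M_-/M_+)$ across the rays. Thus $Me^{J_1}$ is entire, and so is
\[
N(z)=\frac{M(z)e^{J_1(z)}}{(z-w_0)(z-\bar w_0)} .
\]
By symmetry $N$ is real on $\R$. The function $M$ is bounded for $|\arg z|\ge\theta_2$, and $|z|\le C\re(z)$ for $|\arg z|\le\theta_2$. Hence
\begin{equation}\label{Nbound}
|N(z)|\le C(1+|z|)^{-2}\exp\big(C(\re z)_+^\rho\big).
\end{equation}

\medskip
{\it Step 2: the process.}
Fix $\theta_-\in(\pi/(2\rho_1),\pi/(2\rho))$ and $\gamma\in(\rho-1,\rho_1-1)$, and put $\delta=\cos\theta_1$. Let $R$ be large, with $R^\rho\cos\eta$ an integer multiple of $\pi$. Set
\[
A=R^\gamma,\qquad\epsilon=e^{-\delta AR/2},\qquad V=\{|z|>R,\ \theta_-<|\arg z|<\theta_1\}.
\]
In this step the constants do not depend on $R$.

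On the straight parts of $\partial V$ one exponentially large term of $M$ dominates. On the upper circular part $|\alpha-\beta|$ is a multiple of $2\pi$, so $|M|\ge c\max(|e^\alpha|,|e^\beta|)$. Therefore on $\partial V$ we have $|N|\ge\exp(-CR^\rho)$ and $N'/N=O(|z|^{\rho-1})$. By \eqref{ML}, $F_0$ and $F_0'$ are $O(|z|)$ on $\overline V$. Since $\gamma>\rho-1$, the function $f=F_0e^{-Az}/N$ satisfies $|f|+|f'|\le\exp(-\frac34\delta A|z|)$ on $\partial V$ for large $R$. Its Cauchy integral over the positively oriented boundary,
\[
J_2(z)=\frac1{2\pi\ii}\int_{\partial V}\frac{f(w)}{w-z}\dd w,
\]
then satisfies $|J_2|\le\epsilon$ everywhere off $\partial V$, again for large $R$. Define
\[
G(z)=e^{Az}N(z)(\epsilon+J_2(z)),\qquad u=G-F_0{\mathbf 1}_V .
\]
The jumps of the two terms across $\partial V$ cancel, so $u$ is entire. It is real on $\R$. In $V$ we have $\epsilon e^{A\re(z)}\ge1$ and $|z|\le\re(z)/\delta$. With \eqref{Nbound} this gives
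\[
|u(z)|\le C\epsilon(1+|z|)^{-2}\exp\big(A\re(z)+C(\re z)_+^\rho\big),\qquad z\in\C .
\]
Hence the real function $g(x)=\frac1{2\pi\ii}\int_{s+\ii\R}e^{-zx}u(z)\dd z$ does not depend on $s$. Letting $s\to-\infty$ shows that it vanishes for $x<0$. Optimizing over $s\ge0$ gives
\[
|g(x)|\le C\epsilon\exp\big(-c(x-A)_+^{\rho/(\rho-1)}\big).
\]
By Fourier inversion, $u(z)=\int_0^\infty e^{zx}g(x)\dd x$.

For large $R$, \eqref{wright} shows that $|g|\le m/2$. For $x\ge2A$ this holds because $\rho/(\rho-1)>\kappa_1$. For $x\le2A$ it holds because $A^{\kappa_1}=o(AR)$, which follows from $\gamma<\rho_1-1$. Fix such an $R$, and let $X$ be the subordinator with drift one and L\'evy density $\nu=m-g$. Since $m/2\le\nu\le3m/2$, the tail is as required and $q:=2-\int\nu>0$. We have
\[
\frac q{\phi}=q-\psi=F_0+u=\begin{cases}G&\text{in }V,\\ F_0+G&\text{outside }V.\end{cases}
\]

\medskip
{\it Step 3: the solutions.}
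We can turn the rays of integration slightly. Thus, for large $|z|$, $J_1$ and $J_2$ continue analytically from each sector between the rays to a slightly wider sector, where they are $O(1/z)$. So in each sector
\[
G=e^{Az}MB,\qquad B(z)\sim\epsilon z^{-2},\qquad B'/B=O(1/z).
\]
The large solutions in $V$ are therefore the points $w_n,\bar w_n$ with $n\ge n_0$, and they are simple. We have $M'=(\alpha'-\beta')e^\alpha$ at $w_n$, and $w_n-w_{n-1}\to0$. Then \eqref{wn} gives
\begin{equation}\label{ratio}
a_{w_{n-1}}/a_{w_n}\to t_0:=-e^{-\pi\tan\eta},\qquad 0<|t_0|<1 .
\end{equation}

We claim that all other large solutions $\zeta$ satisfy
\begin{equation}\label{others}
|\psi'(\zeta)|\ge1,\qquad e^{A\re(\zeta)}\ge|\zeta|^3 .
\end{equation}
At such a solution $G=-F_0$, and by symmetry we may assume $0\le\arg\zeta\le\pi/2$. Fix $\theta_*\in(\theta_2,\pi/2)$. The second inequality is obvious when $\arg\zeta\le\theta_*$.

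If $\arg\zeta\le\theta_-$, then $|G|\ge\exp(c|\zeta|^\rho)$ and $G'/G=O(|\zeta|^{\rho-1})$. By \eqref{ML}, $|F_0'|\sim\rho_1|\zeta|^{\rho_1-1}|G|$, which dominates $|G'|$. So $|\psi'(\zeta)|\to\infty$.

If $\arg\zeta\ge\theta_1$, then $|G|=|F_0|\sim|\zeta|$, $F_0'=O(1)$ and
\[
G'/G=A+\beta'e^\beta/(1+e^\beta)+o(1).
\]
For $\arg\zeta\le\theta_*$, the relation $|G|\sim|\zeta|$ forces $1+e^\beta\to0$, so $G'/G\to\infty$. For $\arg\zeta\ge\theta_*$, $e^\beta$ is exponentially small, so $G'/G\to A$ and $e^{A\re(\zeta)}\sim|\zeta|^3/\epsilon$. In both cases \eqref{others} follows.

\medskip
{\it Step 4: no exhaustion works.}
Let $Z_j$ be an exhaustion and put $Z_j'=Z_j\cap\{w_n,\bar w_n:\ n\ge n_0\}$. Since $\psi$ has order $\rho_1<4$, we have $\sum_\Z|\zeta|^{-4}<\infty$. By \eqref{others}, the remaining large solutions make absolutely convergent contributions to $\sum a_\zeta\zeta^{-l}$ for $l\ge4$, and to $\sum t_\zeta(x)$ uniformly for $x\ge A$.

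If \eqref{pf1} or \eqref{pf2} holds locally uniformly, the Taylor coefficients at zero converge. In that case
\begin{itemize}
\item[(a)] $\sum_{Z_j'}a_\zeta\zeta^{-l}$ is bounded in $j$ for each $l\ge4$.
\end{itemize}
If \eqref{law} holds for all $x>0$, then by Baire's theorem
\begin{itemize}
\item[(b)] $\sum_{Z_j'}a_\zeta\zeta^{-1}e^{-\zeta x}$ is bounded uniformly in $j$ and in $x\in[x_0,x_1]$, for some $x_1>x_0>A$.
\end{itemize}
We show that both (a) and (b) are impossible.

Let $n=n(j)$ be the largest index such that $w_n$ or $\bar w_n$ lies in $Z_j'$. After passing to a subsequence and conjugating if necessary, we may assume that $w_n\in Z_j'$. We may also assume that for each $h\ge0$ the indicator of $w_{n-h}\in Z_j'$ has a limit $e_h\in\{0,1\}$. Note that $e_0=1$. Put
\begin{align*}
\chi(\zeta)&=\zeta^{-4},&\tau(\zeta)&=|w_n|/\zeta&&\text{in case (a)},\\
\chi(\zeta)&=\zeta^{-1}e^{-x_0\zeta},&\tau(\zeta)&=e^{-\zeta/|w_n|}&&\text{in case (b)}.
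\end{align*}
Fix an integer $l\ge0$. Expanding the powers and using (a) or (b), we get
\begin{equation}\label{moment}
\sum_{\zeta\in Z_j'}a_\zeta\chi(\zeta)\big(\tau(\zeta)-\tau(w_n)\big)^l\big(\tau(\zeta)-\tau(\bar w_n)\big)^{l+1}=O(n^{2l+1}).
\end{equation}

Write $s_n=a_{w_n}\chi(w_n)$. By \eqref{ratio}, $s_{n-1}/s_n\to t_0$. Hence $|s_n|$ grows geometrically, and $|s_{n-h}/s_n|\le Ct_1^h$ for some $t_1<1$ and all $0\le h\le n-n_0$. By \eqref{wn}, the quantity $n(\tau(w_{n-h})-\tau(w_n))$ is bounded by $C(1+h)^2$ and tends to $\lambda h$, with a constant $\lambda\ne0$. The difference $\tau(w_n)-\tau(\bar w_n)$ is a nonzero constant.

Multiply \eqref{moment} by $n^l/s_n$ and let $j\to\infty$. The right-hand side tends to zero, and the points $\bar w_{n-h}$ contribute $O(1/n)$. Dominated convergence for the points $w_{n-h}$ gives
\[
\sum_{h\ge0}e_h\,h^l\,t_0^h=0\qquad\text{for all }l\ge0 .
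\]
So the function $\sum_he_ht^h$, which is analytic in the unit disc, vanishes at $t_0$ together with all its derivatives. This contradicts $e_0=1$.
\end{proof}

\end{document}
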